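\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Circ}{\mathrm S^1}
\newcommand{\CS}{\mathcal S}
\newcommand{\CM}{\mathcal M}
\newcommand{\AP}{\mathcal{AP}}
\newcommand{\Ext}{{\textstyle\bigwedge^2}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ua}{\mathbf a}
\newcommand{\ub}{\mathbf b}
\newcommand{\ue}{\mathbf e}
\newcommand{\up}{\mathbf p}
\newcommand{\uq}{\mathbf q}
\newcommand{\uw}{\mathbf w}
\newcommand{\uomega}{\boldsymbol\omega}
\newcommand{\utheta}{\boldsymbol\theta}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{notation}{Notation}
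\newtheorem*{convention}{Convention}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title{A short classification of two step nilsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Host and Kra classified elementary $2$-step nilsequences by means of
quadratic exponentials and theta sequences. We give a short proof of
their theorem that needs no structure theory of nilsystems. The shifts of
an elementary nilsequence determine an element of the exterior square of
$\R$ over $\Q$, and the classification reduces to the normal form of an
alternating form. The same argument yields their characterization,
orthogonality and density theorems.
\end{abstract}
\maketitle

\section{Introduction}

An almost periodic sequence is built from linear exponentials, and each
exponential is determined by its frequency. In quadratic problems, the
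place of almost periodic sequences is taken by the $2$-step nilsequences
of Bergelson, Host and Kra~\cite{BHK}. These are built from
\emph{elementary} nilsequences, which fall into mutually orthogonal
classes. Host and Kra~\cite{HK} showed that each class contains a product
of a quadratic exponential and theta sequences, and they determined when
two such products lie in the same class.

Their proof works with the underlying nilsystems. It uses the theorems
on orbit closures and unique ergodicity, constructs an extension over the
Bohr compactification, and analyzes joinings of two systems. It then
reduces disconnected groups to connected ones, and connected groups to
Heisenberg groups through Malcev bases. A separate argument, based on the
approximation of locally compact groups by Lie groups, characterizes
elementary nilsequences by a compactness property of their shifts.

Here we start from that compactness property, which follows in a few lines
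from the definition, and we work with the sequence alone. A shift by an
integer $h$ close to $0$ in the Bohr topology acts approximately as
multiplication by an exponential, of frequency $\phi(h)$. The function
$\phi$ is locally additive, and the fact that shifts commute forces it to
be a sum of terms $\alpha\{h\beta\}-\beta\{h\alpha\}$. The corresponding
sum of the $\alpha\wedge\beta$ is the \emph{symbol} of the sequence. It
determines the class, and what remains is linear algebra. We use only
the basic facts on almost periodic sequences, Weyl's theorem for
rotations, and the normal form of an alternating form. No result
of~\cite{HK} is assumed.

The theorems are due to Host and Kra, apart from their formulation through
the exterior square, and several ingredients of the proof have earlier
sources. Identity~\eqref{eq:shift}, the rigidity in Claim~\ref{cl:rigid}
and the use of the group generated by shifts and exponentials all come
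from the proof of the characterization in~\cite{HK}.
Lemma~\ref{lem:class} replaces a partition of unity argument of that paper.
Linearizing the frequencies of derivatives and then exploiting their
symmetry is the strategy of Gowers~\cite{G} and of Green and
Tao~\cite{GT} for the $U^3$ norm, and Jamneshan and Tao~\cite{JT} lift
locally bilinear forms to global ones, as we do in Claim~\ref{cl:form}.
The word symbol is borrowed from Green, Tao and Ziegler~\cite{GTZ2}, who
use it for an equivalence class of vector valued nilcharacters (see
\cite{TT} for the version on $\Z$). The role of the exterior square is
foreshadowed by the identities between bracket quadratics in~\cite{GTZ1}
and by Leibman's canonical form for generalized polynomials~\cite{L}.

\section{Definitions and examples}

\subsection{Almost periodic sequences}\label{subsec:AP}

\begin{notation}
Let $\T=\R/\Z$ and $e(t)=\exp(2\pi it)$, and let $\Circ\subset\C$ be the
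unit circle. For a bounded sequence $\ua=(a_n\colon n\in\Z)$, the
uniform norm is $\norm\ua$ and the shift is $(\sigma\ua)_n=a_{n+1}$. Put
$\ue(t)=(e(nt)\colon n\in\Z)$. A \emph{trigonometric polynomial} is a
linear combination of such sequences. We set
$$
\Av(\ua)=\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}a_n\ ,\qquad
\norm\ua_2=\limsup_{N\to\infty}
\Bigl(\frac1N\sum_{n=0}^{N-1}|a_n|^2\Bigr)^{1/2},
$$
the first when the limit exists. For $x\in\R$, we write $\{x\}$ for the
representative of $x$ modulo $1$ in $[-1/2,1/2)$, and we apply this to
vectors coordinatewise. Reals are \emph{independent} if their images in
$\R/\Q$ are linearly independent over $\Q$.
\end{notation}

A \emph{Bohr neighborhood} is a subset of $\Z$ containing a set
$$
\bigl\{h\colon|\{hz_j\}|<\varepsilon\text{ for }1\le j\le s\bigr\}\ ,
\qquad z_1,\dots,z_s\in\R,\ \varepsilon>0\ .
$$
Every Bohr neighborhood is syndetic, that is, it has bounded gaps.

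\begin{convention}
For an integer variable $h$, ``for small $h$'' means for all $h$ in some
Bohr neighborhood, and $h\to0$ denotes the limit along Bohr neighborhoods.
\end{convention}

The following properties of a bounded sequence $\ua$ are classically
equivalent, and define the space $\AP$ of \emph{almost periodic}
sequences: $\ua$ is a uniform limit of trigonometric polynomials; the
shifts of $\ua$ form a totally bounded set; $\norm{\sigma^h\ua-\ua}\to0$
as $h\to0$. This space is an algebra, and it contains $1/\ua$ if it
contains $\ua$ and $\inf_n|a_n|>0$. If $\ua\in\AP$ is nonzero, then
$\{n\colon|a_n|>\norm\ua/2\}$ is syndetic and $\Av(|\ua|^2)>0$.

We also use Weyl's theorem: if the coordinates of $x\in\R^r$ are
independent, then $(nx\colon n\ge0)$ is equidistributed in $\T^r$.

\subsection{Elementary nilsequences}

\begin{definition}
Let $G$ be a Lie group whose commutator subgroup $G_2$ is central, let
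$\Gamma$ be a discrete cocompact subgroup, and let $X=G/\Gamma$. Given
$\tau\in G$, $x_0\in X$ and a continuous $f\colon X\to\C$, the sequence
$(f(\tau^nx_0)\colon n\in\Z)$ is a \emph{basic nilsequence}. It is a
\emph{basic elementary nilsequence} if $G_2=\Circ$ and $f(ux)=uf(x)$ for
all $u\in G_2$ and $x\in X$.

\emph{Nilsequences} and \emph{elementary nilsequences} are the uniform
limits of the respective basic ones. Almost periodic sequences also count
as elementary.

The \emph{class} $\CS(\ua)$ of a bounded sequence is the closed linear span
in $\ell^\infty(\Z)$ of the sequences $\ue(t)\sigma^k\ua$, for $t\in\T$
and $k\in\Z$.
\end{definition}

These are the definitions of~\cite{HK}. The group need not be connected
and the orbit need not be dense.

\subsection{Theta sequences}\label{subsec:theta}

For $x,y\in\R$, let
$\kappa(x,y)=\sum_{j\in\Z}\exp(-\pi(y+j)^2)e(jx)$. Then
\begin{equation}\label{eq:kappa}
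\kappa(0,y)>0\quad\text{and}\quad
\kappa(x+k,y+\ell)=e(-\ell x)\kappa(x,y)\quad\text{for }k,\ell\in\Z\ .
\end{equation}
For $t\in\T$ and $\alpha,\beta\in\R$, define $\uq(t)$ and
$\uomega(\alpha,\beta)$ by
$$
q_n(t)=e\bigl(\tbinom n2t\bigr)\ ,\qquad
\omega_n(\alpha,\beta)=\kappa(n\alpha,n\beta)\,
e\bigl(\tbinom n2\alpha\beta\bigr)\ .
$$
For $d\ge0$ and $v=(\alpha_1,\dots,\alpha_d,\beta_1,\dots,\beta_d)\in\R^{2d}$,
put
$$
\utheta(t,v)=\uq(t)\,\uomega(\alpha_1,\beta_1)\cdots
\uomega(\alpha_d,\beta_d)\ .
$$
This sequence is nonzero, since its value at $0$ is $\kappa(0,0)^d$.

It is also a basic elementary nilsequence. Indeed, take the Heisenberg
group $G=\R^{d+1}\times\R^{d+1}\times\Circ$, with
$$
(x,y,z)(x',y',z')=\bigl(x+x',y+y',zz'e(x\cdot y')\bigr)\ ,
$$
and let $\Gamma=\Z^{d+1}\times\Z^{d+1}\times\{1\}$.
By~\eqref{eq:kappa}, the formula
$$
f(x,y,z)=\frac z{\kappa(0,y_1)}\prod_{j=1}^{d+1}\kappa(x_j,y_j)
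$$
defines a continuous function on $G/\Gamma$, and $f(u\,\cdot)=uf$ for
$u\in G_2=\Circ$. Choose a real representative of $t$, and set
\begin{equation}\label{eq:tau}
\tau=(\alpha,\beta,1)\ ,\qquad
\alpha=(1,\alpha_1,\dots,\alpha_d)\ ,\qquad
\beta=(t,\beta_1,\dots,\beta_d)\ .
\end{equation}
Then $\tau^n=\bigl(n\alpha,n\beta,e(\binom n2\alpha\cdot\beta)\bigr)$.
Since $\kappa(n,nt)=\kappa(0,nt)$, the sequence $(f(\tau^n\Gamma))$ is
$\utheta(t,v)$.

\subsection{Symbols}

Let $\Ext\R$ be the exterior square of $\R$ as a vector space over $\Q$.
For fixed $x,y\in\R$, we have $\{h(x+y)\}=\{hx\}+\{hy\}$ for small $h$.
Let us identify two functions of $h$ that agree for small $h$. Then
$x\mapsto\{hx\}$ is additive, hence $\Q$-linear, and it vanishes on $\Q$.
Therefore there is a well defined $\Q$-linear map $\xi\mapsto\phi_\xi$ on
$\Ext\R$ such that
$$
\phi_{\alpha\wedge\beta}(h)=\alpha\{h\beta\}-\beta\{h\alpha\}\ .
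$$
Note that $\phi_\xi(h)\to0$ as $h\to0$.

\begin{definition}
A bounded sequence $\ua$ \emph{has symbol} $\xi\in\Ext\R$ if there are
constants $c_h\in\Circ$ such that
\begin{equation}\label{eq:symbol}
\norm{\sigma^h\ua-c_h\,\ue(\phi_\xi(h))\,\ua}\to0\quad\text{as }h\to0\ .
\end{equation}
\end{definition}

\begin{notation}
For $v=(\alpha_1,\dots,\alpha_d,\beta_1,\dots,\beta_d)$, put
$\Omega(v)=\sum_{i=1}^d\alpha_i\wedge\beta_i$. Since $1\wedge t=0$ exactly
when $t$ is rational, $1\wedge t$ makes sense for $t\in\T$.
\end{notation}

\section{Results}

Theorems~\ref{th:char}, \ref{th:classes} and~\ref{th:class} contain the
theorems with the same numbers in the September 2007 arXiv version
of~\cite{HK}, and Theorem~\ref{th:density} combines Theorems~4 and~5 there.

\subsection{Elementary nilsequences and their classes}

\begin{theorem}\label{th:char}
For a bounded sequence $\ua$, the following are equivalent:
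\begin{enumerate}
\item\label{it:elem} $\ua$ is an elementary nilsequence.
\item\label{it:compact} Some compact subset of $\ell^\infty(\Z)$ meets
$\{\ue(t)\sigma^k\ua\colon t\in\T\}$ for every $k\in\Z$.
\item\label{it:symbol} $\ua$ has a symbol.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:classes}
Let $\ua$ and $\ub$ be nonzero elementary nilsequences. If
$\ub\in\CS(\ua)$, then $\CS(\ub)=\CS(\ua)$. Otherwise
$\Av(\ua\overline\ub)=0$. The classes partition the nonzero elementary
nilsequences into relatively open sets. The product of two classes lies in
a unique class, and for this operation the symbol is an isomorphism from
the set of classes onto the additive group $\Ext\R$.
\end{theorem}

\subsection{Classification}

Let $J=\left(\begin{smallmatrix}0&I_d\\-I_d&0\end{smallmatrix}\right)$, and
let $\Sp_{2d}(\Q)$ be the group of rational matrices $Q$ with $Q^tJQ=J$.
The main theorem is the following.

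\begin{theorem}\label{th:class}\strut
\begin{enumerate}
\item\label{it:one} Every $\utheta(t,v)$ is an elementary nilsequence.
\item\label{it:two} Every elementary nilsequence lies in the class of some
$\utheta(t,v)$, where $t$ is zero or irrational and the coordinates of $v$
are independent.
\item\label{it:three} Let $t,t'\in\T$. Suppose that
$v=(\alpha_1,\dots,\alpha_d,\beta_1,\dots,\beta_d)$ and $v'\in\R^{2d'}$
each have independent coordinates. Then $\utheta(t,v)$ and
$\utheta(t',v')$ lie in the same class if and only if $d=d'$ and there are
$Q\in\Sp_{2d}(\Q)$, an integer $m\ge1$ and
$w=(k_1,\dots,k_d,\ell_1,\dots,\ell_d)\in\Z^{2d}$ with
\begin{equation}\label{eq:criterion}
v'=Q\Bigl(v+\frac wm\Bigr)\quad\text{and}\quad
m(t-t')=\sum_{i=1}^d(k_i\beta_i-\ell_i\alpha_i)\bmod1\ .
\end{equation}
\end{enumerate}
\end{theorem}

The proof occupies Sections~\ref{sec:basic}--\ref{sec:class}. The other
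theorems are deduced in Section~\ref{sec:rest}.

\subsection{Density results}

Let $\CM$ be the family of sequences $\ue(s)\utheta(t,v)$, where
$s,t\in\T$ and $v$ has independent coordinates.

\begin{theorem}\label{th:density}
The shifts of the elements of $\CM$ span a uniformly dense subspace of the
space of nilsequences. The family $\CM$ itself spans a subspace that is
dense for $\norm\cdot_2$.
\end{theorem}

\section{Basic properties of symbols}\label{sec:basic}

\begin{lemma}\label{lem:formal}
Let $\ua$ and $\ub$ have symbols $\xi$ and $\xi'$.
\begin{enumerate}
\item $\ua\ub$ has symbol $\xi+\xi'$, and $\overline\ua$ has symbol $-\xi$.
\item Every element of $\CS(\ua)$ has symbol $\xi$.
\item A sequence has symbol $0$ if and only if it is almost periodic.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the definition.

(ii) Fix the constants $c_h$ attached to $\ua$. The bounded sequences
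satisfying~\eqref{eq:symbol} with these constants form a closed linear
space. The sequence $\ue(s)\sigma^k\ua$ satisfies~\eqref{eq:symbol} with
the constants $c_he(hs+k\phi_\xi(h))$. It belongs to this space because
$e(hs+k\phi_\xi(h))\to1$ as $h\to0$.

(iii) An almost periodic sequence has symbol $0$, with $c_h=1$. Conversely,
let $\ua$ have symbol $0$ and let $\varepsilon>0$. Then
$\norm{\sigma^h\ua-c_h\ua}<\varepsilon$ on a syndetic set of $h$. Hence for
some $L$, every shift of $\ua$ is within $\varepsilon$ of the compact set
$\{c\sigma^j\ua\colon c\in\Circ,\ 0\le j\le L\}$. So the shifts form a
totally bounded set.
\end{proof}

\begin{lemma}\label{lem:class}
Let $\ua\neq0$ and $\ub$ both have symbol $\xi$. Then
$\ub=\sum_{j=0}^L\up_j\,\sigma^j\ua$ for some $L$ and some $\up_j\in\AP$.
In particular, $\CS(\ua)$ is the set of all sequences with symbol $\xi$.
\end{lemma}

\begin{proof}
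By Lemma~\ref{lem:formal}, the sequences $|\sigma^j\ua|^2$ and
$\ub\,\overline{\sigma^j\ua}$ are almost periodic. So for some $L$, the
almost periodic sequence $\uw=\sum_{j=0}^L|\sigma^j\ua|^2$ is bounded away
from $0$. Take $\up_j=\ub\,\overline{\sigma^j\ua}/\uw$. Approximating the
$\up_j$ by trigonometric polynomials gives $\ub\in\CS(\ua)$, and the
opposite inclusion is Lemma~\ref{lem:formal}(ii).
\end{proof}

\begin{lemma}\label{lem:mean}
If $\ua$ has symbol $\xi\neq0$, then $\Av(\ua)=0$.
\end{lemma}

\begin{proof}
Write $\xi=\sum_{0\le i<j\le r}\lambda_{ij}z_i\wedge z_j$, where $z_0=1$,
the reals $z_1,\dots,z_r$ are independent, and $(\lambda_{ij})$ is a
nonzero antisymmetric rational matrix. Then
$$
\phi_\xi(h)=\sum_{j=1}^r\Bigl(\sum_{i=0}^r\lambda_{ij}z_i\Bigr)\{hz_j\}\ ,
$$
and the coefficients in parentheses are not all zero. By Weyl's theorem,
this expression vanishes only on a set of density zero, and so it does not
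vanish identically on any Bohr neighborhood. Since it tends to $0$, it
takes infinitely many values in $(-1/2,1/2)$ on each of them.

Given $\varepsilon>0$ and $R\ge1$, we can thus choose $h_1,\dots,h_R$ for
which the norm in~\eqref{eq:symbol} is at most $\varepsilon$ and the
$\phi_\xi(h_j)$ are distinct modulo $1$. Then
$\frac1R\sum_j\sigma^{h_j}\ua$ is within $\varepsilon$ of $\up\ua$, where
$\up=\frac1R\sum_jc_{h_j}\ue(\phi_\xi(h_j))$ satisfies
$\norm\up_2=R^{-1/2}$. By the Cauchy--Schwarz inequality,
$$
\limsup_{N\to\infty}\Bigl|\frac1N\sum_{n=0}^{N-1}a_n\Bigr|
\le\varepsilon+R^{-1/2}\norm\ua\ .\qedhere
$$
\end{proof}

\begin{corollary}\label{cor:unique}
A nonzero sequence has at most one symbol.
\end{corollary}

\begin{proof}
If $\ua\ne0$ has symbols $\xi$ and $\xi'$, then $|\ua|^2$ has symbols $0$
and $\xi-\xi'$. Thus it is almost periodic with positive average, and
$\xi=\xi'$ by Lemma~\ref{lem:mean}.
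\end{proof}

\section{The symbol of an elementary nilsequence}\label{sec:exist}

\subsection{Shifts of a nilsequence}\label{subsec:shifts}

Let $a_n=f(\tau^nx_0)$ be a basic nilsequence, and suppose that
$f(ux)=\chi(u)f(x)$ for $u\in G_2$, where $\chi\colon G_2\to\Circ$ is a
character. This covers the basic elementary case. For $g\in G$, put
$\ua^g=(f(g\tau^nx_0)\colon n\in\Z)$. As $X$ is compact, the map
$g\mapsto\ua^g$ is continuous from $G$ to $\ell^\infty(\Z)$.

Suppose that $\tau^h=g\gamma$ with $\gamma x_0=x_0$. The commutator
$[\gamma,\tau]=\gamma\tau\gamma^{-1}\tau^{-1}$ is central, so
$\gamma\tau^n=[\gamma,\tau]^n\tau^n\gamma$. Therefore
\begin{equation}\label{eq:shift}
\sigma^h\ua=\ue(t)\,\ua^g\ ,\quad\text{where }e(t)=\chi([\gamma,\tau])\ .
\end{equation}
Since $G$ is locally compact and $g\mapsto gx_0$ is an open map onto $X$,
there is a compact set $H\subset G$ with $Hx_0=X$. For every $h$ we can
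then take $g\in H$. So $\ua$ satisfies condition~\eqref{it:compact} of
Theorem~\ref{th:char}, with the compact set $\{\ua^g\colon g\in H\}$.

That condition implies the following one, which passes to uniform limits
and holds on $\AP$. It therefore holds for every elementary nilsequence.
\begin{itemize}
\item[(P)] For every $\varepsilon>0$, there is a finite set
$K\subset\ell^\infty(\Z)$ such that for every $k\in\Z$, one of the
sequences $\ue(t)\sigma^k\ua$, $t\in\T$, is within $\varepsilon$ of $K$.
\end{itemize}

The same identity gives the symbols of the examples.

\begin{lemma}\label{lem:theta}
The sequence $\utheta(t,v)$ has symbol $1\wedge t+\Omega(v)$.
\end{lemma}

\begin{proof}
Call this element $\xi$, let $\ua=\utheta(t,v)$, and let $\tau$ be as
in~\eqref{eq:tau}. Then $\tau^h=c_hg_h\gamma_h$, where $c_h\in\Circ$ is
central and
$$
g_h=(\{h\alpha\},\{h\beta\},1)\ ,\qquad
\gamma_h=(h\alpha-\{h\alpha\},h\beta-\{h\beta\},1)\in\Gamma\ .
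$$
The commutator of $(k,\ell,1)$ with $\tau$ is
$e(k\cdot\beta-\ell\cdot\alpha)$, and so
$$
[\gamma_h,\tau]=e\bigl(\alpha\cdot\{h\beta\}-\beta\cdot\{h\alpha\}\bigr)
=e(\phi_\xi(h))\ .
$$
By~\eqref{eq:shift}, $\sigma^h\ua=c_h\ue(\phi_\xi(h))\ua^{g_h}$. As
$h\to0$, the element $g_h$ tends to the identity, and so $\ua^{g_h}\to\ua$.
\end{proof}

\subsection{Locally additive functions}

A function $\psi$ on a subset $E$ of an abelian group is \emph{additive}
if $\psi(u+v)=\psi(u)+\psi(v)$ whenever $u,v,u+v\in E$.

\begin{lemma}\label{lem:cauchy}
Let $D$ be a dense subgroup of $\R^r$ and let $C=(-\delta,\delta)^r$. Then
$D\cap C$ generates $D$, and every bounded additive function
$\psi\colon D\cap C\to\R$ is the restriction of a linear form.
\end{lemma}

\begin{proof}
For $u\in D$, cut the segment from $0$ to $u$ into short pieces, and move
the intermediate points slightly so that they lie in $D$. This writes $u$
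as a sum of elements of $D\cap C$.

If $u\in D\cap\frac1nC$, then $\psi(nu)=n\psi(u)$, and so
$|\psi(u)|\le\frac1n\sup|\psi|$. By additivity, $\psi$ is uniformly
continuous. Its continuous extension to $C$ is additive, by density.
This extension is linear along each coordinate axis, and hence linear.
\end{proof}

\subsection{Existence of the symbol}

\begin{proposition}\label{prop:exist}
Every bounded sequence with property \textup{(P)} has a symbol.
\end{proposition}

We can assume that $\ua\neq0$, and we normalize so that $\norm\ua=2$. For
$(h,t)\in\Z\times\R$, let $W(h,t)$ be the linear isometry
$\ub\mapsto\ue(-t)\sigma^h\ub$. Then
\begin{equation}\label{eq:weyl}
W(h,t)W(k,s)=e(-hs)\,W(h+k,t+s)\ .
\end{equation}
Define
$$
\nu(h,t)=|t|+\min_{c\in\Circ}\norm{W(h,t)\ua-c\ua}\ ,\qquad
\rho(h)=\inf_{t\in\R}\nu(h,t)\ .
$$
By~\eqref{eq:weyl}, $\nu$ is even and subadditive on $\Z\times\R$. So
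$\rho$ is even and subadditive on $\Z$. It is also bounded, and $\rho(0)=0$.

\begin{claim}\label{cl:rho}
$\rho(h)\to0$ as $h\to0$.
\end{claim}

\begin{proof}
Let $\varepsilon$ and $K$ be as in (P). For each $k$, choose $t_k\in[0,1]$
and $\ub_k\in K$ with $\norm{W(k,t_k)\ua-\ub_k}\le\varepsilon$. Partition
$\Z$ into finitely many sets, on each of which $\ub_k$ is constant and
$t_k$ varies by at most $\varepsilon$. For $k,k'$ in the same set,
$$
\norm{\sigma^k\rho-\sigma^{k'}\rho}\le\rho(k-k')
\le\nu(k-k',t_k-t_{k'})\le3\varepsilon\ .
$$
Thus $\rho$ is almost periodic, and so $\rho(h)\to\rho(0)=0$.
\end{proof}

By (P), the shifts of $|\ua|$ form a totally bounded set, so $|\ua|\in\AP$.
Choose $L\ge1$ such that every integer is within $L$ of an integer $n$ with
$|a_n|\ge1$, and put $\eta=1/(21L)$.

\begin{claim}\label{cl:rigid}
If $\nu(0,t)<3\eta$, then $t=0$.
\end{claim}

\begin{proof}
For some $c\in\Circ$, we have $|e(-nt)-c|\le\nu(0,t)-|t|$ whenever
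$|a_n|\ge1$. Changing $n$ by at most $L$ changes $e(-nt)$ by at most
$2\pi L|t|$. Hence for all $n$,
$$
|e(-nt)-c|\le2\pi L\,\nu(0,t)<2\pi/7<1\ .
$$
So $\Av(\ue(-t))\neq0$, and $t$ is an integer. As $|t|<1$, it is $0$.
\end{proof}

By Claim~\ref{cl:rho}, $U=\{h\colon\rho(h)<\eta\}$ is a Bohr neighborhood.
By Claim~\ref{cl:rigid} and subadditivity, for each $h\in U$ there is
exactly one real $\phi(h)$ with $\nu(h,\phi(h))<\eta$. For the same reason
$\phi$ is additive on $U$, since
$\nu(0,\phi(h+k)-\phi(h)-\phi(k))<3\eta$ when $h,k,h+k\in U$. Uniqueness
also gives $\nu(h,\phi(h))=\rho(h)$. Writing $W_h=W(h,\phi(h))$, we
therefore have
\begin{equation}\label{eq:phi}
|\phi(h)|<\eta\quad\text{and}\quad\norm{W_h\ua-c_h\ua}\le\rho(h)
\quad\text{for some }c_h\in\Circ\ .
\end{equation}

\begin{claim}\label{cl:sym}
The function $B(h,k)=\{k\phi(h)-h\phi(k)\}$ on $U\times U$ satisfies
$|B|<1/6$. It is antisymmetric, and additive in each variable.
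\end{claim}

\begin{proof}
By~\eqref{eq:phi}, both $W_hW_k\ua$ and $W_kW_h\ua$ are within $2\eta$ of
$c_hc_k\ua$. By~\eqref{eq:weyl}, the first is $e(B(h,k))$ times the second.
Since $\norm\ua=2$, we get $|e(B(h,k))-1|\le2\eta<1$, and so $|B|<1/6$. The
remaining identities hold modulo $1$, and this bound makes them exact.
\end{proof}

\begin{claim}\label{cl:form}
There is $\xi\in\Ext\R$ such that $\phi(h)=\phi_\xi(h)$ for small $h$.
\end{claim}

\begin{proof}
Any finite set of reals lies in a group
$\frac1m\Z+\Z x_1+\dots+\Z x_r$, where $m,r\ge1$ and the coordinates of
$x=(x_1,\dots,x_r)$ are independent. So for suitable $m$, $x$ and
$0<\delta<1/2$,
$$
U\supset\bigl\{h\in m\Z\colon\{hx\}\in C\bigr\}\ ,\quad
\text{where }C=(-\delta,\delta)^r\ .
$$
By Weyl's theorem, the group $D=\Z\,mx+\Z^r$ is dense in $\R^r$. For
$u\in D$, let $h_u$ be the unique element of $m\Z$ with $u-h_ux\in\Z^r$.
The map $u\mapsto h_u$ is a homomorphism, and it sends $D\cap C$ into $U$.

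By Lemma~\ref{lem:cauchy}, there is $y\in\R^r$ with $\phi(h_u)=y\cdot u$ on
$D\cap C$. The same lemma gives $B(h_u,h_v)=u\cdot F(v)$ for
$u,v\in D\cap C$. The coordinates of $F$ are bounded and additive, by
Claim~\ref{cl:sym} and density. Applying the lemma once more, we get
$F(v)=Mv$ for a real matrix $M$, which is antisymmetric because $B$ is.
Thus for $u,v\in D\cap C$,
\begin{equation}\label{eq:key}
h_v\,(y\cdot u)-h_u\,(y\cdot v)=u\cdot Mv\bmod1\ .
\end{equation}
Both sides are defined and additive in each variable on all of $D\times D$.
Since $D\cap C$ generates $D$, equation~\eqref{eq:key} holds for all
$u,v\in D$.

Taking $u,v\in\Z^r$, so that $h_u=h_v=0$, we see that $M$ has integer
entries. Taking $u\in\Z^r$ and $v=mx$, so that $h_v=m$, we see that
$p=y-Mx$ belongs to $\frac1m\Z^r$. Finally, for small $h$ we have
$h=h_u$ with $u=\{hx\}\in D\cap C$, and so
$$
\phi(h)=\sum_{i,j}M_{ij}x_j\{hx_i\}+\sum_ip_i\{hx_i\}\ .
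$$
As $M$ is antisymmetric and the $p_i$ are rational, this is $\phi_\xi(h)$
for
$$
\xi=\sum_{i<j}M_{ij}\,x_j\wedge x_i+\sum_ip_i\wedge x_i\ .\qedhere
$$
\end{proof}

By~\eqref{eq:phi} and Claims~\ref{cl:rho} and~\ref{cl:form}, $\ua$ has
symbol $\xi$. This proves Proposition~\ref{prop:exist}.\qed

\section{Classification}\label{sec:class}

\subsection{Linear algebra}

We recall the normal form of an alternating form. If $E$ is a vector space
over $\Q$, every element of $\Ext E$ can be written as
$\sum_{i=1}^d\alpha_i\wedge\beta_i$ with the $2d$ vectors linearly
independent. Their span depends only on the element, being the set of its
contractions with linear forms. We apply this to $E=\R/\Q$, and note that
the kernel of $\Ext\R\to\Ext(\R/\Q)$ is $\{1\wedge t\colon t\in\R\}$.

For $v\in\R^{2d}$, we have $\Omega(v)=\frac12\sum_{i,j}J_{ij}v_i\wedge v_j$.
So for a rational matrix $Q$, and with $m,w$ as in Theorem~\ref{th:class},
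\begin{align}
\Omega(Qv)&=\frac12\sum_{i,j}(Q^tJQ)_{ij}\,v_i\wedge v_j\ ,\label{eq:Q}\\
\Omega\Bigl(v+\frac wm\Bigr)&=\Omega(v)+1\wedge s\ ,\quad\text{where }
s=\frac1m\sum_{i=1}^d(k_i\beta_i-\ell_i\alpha_i)\ .\label{eq:w}
\end{align}

\subsection{Proof of Theorem~\ref{th:class}}

Part~\eqref{it:one} was shown in Section~\ref{subsec:theta}.

\eqref{it:two} An elementary nilsequence $\ua$ has property (P), and so it
has a symbol $\xi$ by Proposition~\ref{prop:exist}. Put the image of $\xi$
in $\Ext(\R/\Q)$ in normal form and lift it. This gives
$\xi=1\wedge t+\Omega(v)$, where $v$ has independent coordinates. If $t$ is
rational, we can replace it by $0$. By Lemmas~\ref{lem:theta}
and~\ref{lem:class}, $\ua\in\CS(\utheta(t,v))$.

\eqref{it:three} By Lemmas~\ref{lem:class} and~\ref{lem:theta} and
Corollary~\ref{cor:unique}, the two sequences lie in the same class if and
only if
\begin{equation}\label{eq:equal}
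1\wedge t+\Omega(v)=1\wedge t'+\Omega(v')\ .
\end{equation}
If~\eqref{eq:criterion} holds, then $\Omega(v')=\Omega(v)+1\wedge s$
by~\eqref{eq:Q} and~\eqref{eq:w}, and $t-t'-s$ is rational. This
gives~\eqref{eq:equal}.

Conversely, assume~\eqref{eq:equal}. Then $\Omega(v)$ and $\Omega(v')$ have
the same image in $\Ext(\R/\Q)$. So the coordinates of $v$ and those of
$v'$ are two bases of one subspace of $\R/\Q$. Hence $d=d'$ and
$v'=Q(v+w/m)$ for some $Q\in\mathrm{GL}_{2d}(\Q)$, $m\ge1$ and
$w\in\Z^{2d}$. The $v_i\wedge v_j$ with $i<j$ are linearly independent in
$\Ext(\R/\Q)$, and so~\eqref{eq:Q} gives $Q^tJQ=J$. Then
$\Omega(v')=\Omega(v)+1\wedge s$, and~\eqref{eq:equal} shows that $t-t'-s$
is rational. Multiplying $m$ and $w$ by a denominator of this rational
changes neither $w/m$ nor $s$, and yields~\eqref{eq:criterion}.\qed

\section{Characterization, orthogonality and density}\label{sec:rest}

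\subsection{Proof of Theorem~\ref{th:char}}

Each of~\eqref{it:elem} and~\eqref{it:compact} implies (P), and
so implies~\eqref{it:symbol}. Conversely, let $\ua$ have a symbol. By
Lemmas~\ref{lem:theta} and~\ref{lem:class},
$\ua=\sum_{j=0}^L\up_j\sigma^j\utheta$, where $\up_j\in\AP$ and
$\utheta=(f(\tau^nx_0))$ is a basic elementary nilsequence on some
$X=G/\Gamma$.

If the $\up_j$ are trigonometric polynomials, write $\up_j=(P_j(nz))$, with
$z$ in a torus $\T^s$ and $P_j$ continuous. The group $G\times\T^s$ has
commutator subgroup $\Circ$. The translation by $(\tau,z)$ and the function
$(x,y)\mapsto\sum_jP_j(y)f(\tau^jx)$ on $X\times\T^s$ then exhibit $\ua$ as
a basic elementary nilsequence. Uniform approximation of the $\up_j$
gives~\eqref{it:elem} in general.

By Section~\ref{subsec:shifts}, $\utheta$ satisfies~\eqref{it:compact} with
some compact set $K$. Given $k$, choose $t$ such that
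$\ub=\ue(t)\sigma^k\utheta\in K$. Then
$$
\ue(t)\sigma^k\ua=\sum_{j=0}^Le(-jt)\,(\sigma^k\up_j)\,(\sigma^j\ub)\ .
$$
Each factor on the right stays in a compact set independent of $k$, which
proves~\eqref{it:compact}.\qed

\subsection{Proof of Theorem~\ref{th:classes}}

By Theorem~\ref{th:char}, Lemma~\ref{lem:class} and
Corollary~\ref{cor:unique}, the classes are the sets of sequences with a
given symbol, and distinct classes meet only in $0$. Every symbol occurs,
by Lemma~\ref{lem:theta}. Symbols add under products, and the product of
two classes is not $\{0\}$, since each class contains a sequence that is
nonzero at $n=0$. This gives the isomorphism.

If $\ub\notin\CS(\ua)$, then $\ua\overline\ub$ has a nonzero symbol, and so
$\Av(\ua\overline\ub)=0$ by Lemma~\ref{lem:mean}. In this case
$\norm{\ua-\ub}\ge\norm{\ua-\ub}_2\ge\norm\ua_2>0$. So the classes are
open.\qed

\subsection{Proof of Theorem~\ref{th:density}}

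Nilsequences form a closed, shift invariant algebra, as one sees by taking
products of nilmanifolds, and this algebra contains $\CM$. We first check
that sums of elementary nilsequences are uniformly dense in it.

Let $f$ be continuous on $X=G/\Gamma$. For $u\in G_2$ and $g\in G$,
centrality of $u$ gives
$$
\sup_x|f(ugx)-f(ux)|=\sup_x|f(gx)-f(x)|\ .
$$
So the functions $f(u\,\cdot)$ are equicontinuous. By Ascoli's theorem,
the abelian group $G_2$ acts on the continuous functions by isometries,
with relatively compact orbits. Its closure in the strong operator
topology is then a compact abelian group, and by the Peter--Weyl theorem
the eigenfunctions span a dense subspace. A sequence arising from an
eigenfunction satisfies condition~\eqref{it:compact} of
Theorem~\ref{th:char}, by Section~\ref{subsec:shifts}, and so it is
elementary.

It now suffices to approximate an elementary nilsequence $\ua$. By
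Theorem~\ref{th:class}, $\ua\in\CS(\utheta)$ for some
$\utheta=\utheta(t,v)\in\CM$. This proves the first statement, since
$\ue(s)\sigma^k\utheta$ is a multiple of $\sigma^k(\ue(s)\utheta)$.

For the second, let $\varepsilon>0$ and
$\up=\ua\overline\utheta/(|\utheta|^2+\varepsilon)$. By
Lemma~\ref{lem:formal}, $\up\in\AP$, and so $\up\utheta$ is a uniform limit
of linear combinations of elements of $\CM$. We have
$|\theta_n|^2=\Phi(nv)$, where $\Phi(x,y)=\prod_{i=1}^d|\kappa(x_i,y_i)|^2$
is continuous on $\T^{2d}$. For each real $y$, the function
$\kappa(\cdot,y)$ is analytic and not identically zero, so $\Phi>0$ almost
everywhere. By Weyl's theorem and dominated convergence,
$$
\norm{\ua-\up\utheta}_2^2\le\norm\ua^2\int_{\T^{2d}}
\Bigl(\frac\varepsilon{\Phi+\varepsilon}\Bigr)^2\longrightarrow0
\quad\text{as }\varepsilon\to0\ .\qed
$$

\end{document}
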